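\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Parabolic bundles and the Cremona transformation]
{Rationality of Parabolic Moduli Spaces\\ via the Cremona Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Boden and Yokogawa that, in genus at
least two, a moduli space of parabolic bundles with fixed determinant is
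rational if some multiplicity is one. There is no induction on the rank.
Instead, Hecke modifications are alternated with Cremona transformations until
the degree reaches a value at which the moduli space is birational to a
Grassmann bundle over a projective space.
\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth connected complex projective curve $X$ of genus $g\geq 2$ and a
line bundle $L$ on it of degree $d$. Write $\M_{\al,L}$ for the moduli space of
semistable parabolic bundles of rank $r$ and determinant $L$, with weights
$\al_i(p)$ and multiplicities $m_i(p)$ at the points $p$ of a finite set
$D\subset X$. Boden and Yokogawa proved the following \cite[Theorem 6.2]{BY}.

\begin{thm}\label{thm:main}
Suppose that one of the multiplicities $m_i(p)$ equals one. Then $\M_{\al,L}$
is rational for every $L$ and every choice of weights, generic or not.
\end{thm}

Their proof adapts Newstead's induction on the rank \cite{N1}, and it also uses
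his rationality theorem. At each step, a universal family in lower rank is used
to build a family of extensions, for which the vanishing of $H^1$ and parabolic
stability have to be established. Hoffmann \cite{H1} later proved rationality
whenever the rank, degree and multiplicities have no common factor. He follows
the induction of King and Schofield \cite{KS} (see also \cite{H2}), which
depends on a form of Hirschowitz's theorem on maps between general bundles and
keeps track of a Brauer class or a gerbe.

In the proof given here the rank never changes. Let $\cP_L$ and $\cP^\vee_L$
parametrize stable bundles $E$ of determinant $L$ together with a line,
respectively a hyperplane, in the fiber $E_p$. The theorem reduces quickly to
the rationality of these two varieties. The main observation is that
\begin{equation}\label{eqn:key}
\cP^\vee_L\ \sim\ \cP_{L(-p)}\ \sim\ \cP^\vee_{L(-p)},
\end{equation}
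where $\sim$ denotes birational equivalence. The first step is the Hecke
correspondence, which lowers the degree and turns the hyperplane into a line.
The second turns the line back into a hyperplane without changing the bundle:
it sends $\ell$ to $\ell+\theta\ell+\dots+\theta^{r-2}\ell$, for an
endomorphism $\theta$ of $E_p$ depending rationally on $E$. We may therefore
choose the degree. In degree $rg$, the global sections of $E$ identify
$\cP^\vee_L$ birationally with a Grassmann bundle over the linear system $|L|$,
and the open conditions needed for this can be checked on one direct sum of
line bundles. No earlier rationality theorem is used. The standard facts about
moduli spaces that we assume are listed in \S 2.

In \S 3 we dispose of the weights, in \S 4 we prove (\ref{eqn:key}) and remove
the remaining flags, and in \S 5 we treat degree $rg$ and deduce the theorem.

The separate ingredients have earlier sources. The Hecke correspondence appears
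in all of \cite{BY,KS,H1}, and we use it in the form called shifting in
\cite{BY}. Descent of bundles on which scalars act trivially is a basic tool of
\cite{KS,H1}. The second step of (\ref{eqn:key}) is an instance of the known
fact that a Severi--Brauer variety is birational to its dual (see
\cite{Tr,Kr,Ko}), and our formula for it is a description of the standard
Cremona transformation familiar from Hessenberg varieties (see \cite{Lin}).
Recording an extension by a subspace of $H^1$ is Newstead's device \cite{N1}.
Bundles of degree $rg$ are studied through their sections by Hu and Li
\cite{HuLi}, whose choice of determinant we share, and by Bolognesi and Brivio
\cite{BB}. What appears to be new is the alternation (\ref{eqn:key}), which
makes the induction unnecessary.

\section{Notation}

For $r=1$ the moduli space is a point, so we assume $r\geq2$. A
\emph{quasi-parabolic bundle of type $(m,L)$} is a vector bundle $E$ of rank
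$r$ with $\det E\cong L$, together with flags
\[
E_p=F_1(p)\supset\dots\supset F_{\kappa_p}(p)\supset F_{\kappa_p+1}(p)=0
\qquad(p\in D)
\]
such that $\dim F_i(p)/F_{i+1}(p)=m_i(p)>0$. Weights
$0\leq\al_1(p)<\dots<\al_{\kappa_p}(p)<1$ make it a \emph{parabolic bundle}
$E_*$, of slope
\[
\mu(E_*)=\frac1r\Bigl(\deg E+\sum_{p,i}m_i(p)\al_i(p)\Bigr).
\]
It is \emph{$\al$-stable} (\emph{$\al$-semistable}) if every nonzero proper
subbundle, with the induced flags and weights, has slope less than (at most)
$\mu(E_*)$. A \emph{family} of type $(m,L)$ over a variety $S$ is a bundle on
$S\times X$, with flags of subbundles along $S\times D$, all of whose members
have that type. A condition is \emph{open} if it defines a Zariski-open subset
of the base of every family.

We use the following standard results. For (A) see \cite{MS,Se}, and for (B)
see \cite[Chapter 5]{N2}, \cite{Se} and \cite[\S 4.3]{HL}.

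\begin{enumerate}
\item[(A)] Parabolic stability and semistability are open conditions.
Semistable parabolic bundles of a given slope form an abelian category of
finite length, whose simple objects are the stable ones. The points of
$\M_{\al,L}$, taken with its reduced structure, are the $\al$-semistable
bundles of type $(m,L)$, two being identified when they have the same
Jordan--H\"older factors. A family of such bundles over $S$ induces a morphism
$S\to\M_{\al,L}$.

\item[(B)] Stability of vector bundles is open. The coarse moduli space $\N_L$
of stable bundles of rank $r$ and determinant $L$ is a nonempty smooth
irreducible variety of dimension $(r^2-1)(g-1)$. A universal bundle exists
\'etale locally on $\N_L$. Two families inducing the same map to $\N_L$ are
isomorphic locally on the base, and the isomorphism is unique up to an
invertible function on the base.

\item[(C)] An injective morphism of irreducible complex varieties is birational
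if it is dominant, and so in particular if the dimensions agree.
\end{enumerate}

Since $\Pic^0(X)$ is divisible, tensoring with a line bundle of degree zero
changes the determinant to any other line bundle of the same degree. This
affects neither the flags nor stability.

\section{Families and weights}

By (B), a construction on which the scalar automorphisms of $E$ act trivially
descends from the local universal bundles to $\N_L$. In particular, for
$p,q\in X$ there is a vector bundle
\[
\cH_{p,q}\longrightarrow\N_L\quad\text{with fiber }\Hom(E_p,E_q)\text{ over }[E].
\]
Like every vector bundle, it is locally trivial in the Zariski topology.
Likewise there is a variety $\Q_{m,L}\to\N_L$ whose fiber over $[E]$ is the
product, over $p\in D$, of the varieties of flags of type $m(p)$ in $E_p$.
(Recording $F\subset E_p$ by $\Hom(E_p,F)$ realizes it as a closed subvariety
of a fiber product of Grassmann bundles of the $\cH_{p,p}$.)

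Thus $\Q_{m,L}$ is irreducible, and its points are the isomorphism classes of
quasi-parabolic bundles of type $(m,L)$ whose underlying bundle is stable. Any
family of these induces a morphism to $\Q_{m,L}$, and $\Q_{m,L}$ carries a
tautological family \'etale locally. As morphisms glue in the \'etale topology,
a map on isomorphism classes that can be constructed in families is a morphism
on $\Q_{m,L}$. The same holds on its open subsets.

The next two lemmas are parabolic versions of classical facts (compare
\cite[Proposition 2.6]{NR1} and \cite{NR2}).

\begin{lem}\label{lem:open}
Any two quasi-parabolic bundles of type $(m,L)$ belong to one family of that
type over an irreducible variety. Hence an open condition satisfied by one
quasi-parabolic bundle of type $(m,L)$, stable or not, holds on a dense open
subset of $\Q_{m,L}$.
\end{lem}

\begin{proof}
Choose a line bundle $A$ such that both bundles become globally generated after
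tensoring with $A$. In a globally generated bundle of rank $r$, linear
dependence of $r-1$ sections at a given point is a condition of codimension
two. So $r-1$ general sections are independent at every point of the curve, and
both twisted bundles occur in the tautological extension over the vector space
$\Ext^1(L\otimes A^r,\cO_X^{\oplus(r-1)})$. Tensor this family with $A^{-1}$
and pass to the fiber product of its flag bundles at the points of $D$.

For the second assertion, join the given bundle to a point of $\Q_{m,L}$ in
such a family. The given condition and the stability of the underlying bundle
define two nonempty open subsets of the base, and these must meet.
\end{proof}

\begin{lem}\label{lem:exist}
For all weights $\al$ there is an $\al$-stable bundle of type $(m,L)$.
\end{lem}

\begin{proof}
Let $\pi:Y\to X$ be a connected \'etale Galois cover with cyclic group $\Gamma$
of order $r$. The fixed locus of $\ga\neq1$ in $\Pic^d(Y)$ has dimension at
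most $g(Y/\langle\ga\rangle)$, which is less than $g(Y)$ because $g\geq2$. So
some $B\in\Pic^d(Y)$ has pairwise non-isomorphic conjugates $\ga^*B$. The
bundle $E=\pi_*B$ has rank $r$ and degree $d$, and
$E_p=\bigoplus_{\pi(y)=p}B_y$. Assign the weight $\al_i(p)$ to $m_i(p)$ of the
points over $p$, and let $F_i(p)$ be the sum of the $B_y$ of weight at least
$\al_i(p)$.

Then $\pi^*E_*=\bigoplus_\ga\ga^*B_*$ is a sum of pairwise non-isomorphic
parabolic line bundles of equal slope. By (A) it is semistable, and its only
subbundles of the same slope are the partial sums. Pullback multiplies slopes
by $r$, and no nonzero proper partial sum is $\Gamma$-invariant, so $E_*$ is
stable. A twist of degree zero corrects the determinant.
\end{proof}

\begin{prop}\label{prop:weights}
For all weights $\al$, the space $\M_{\al,L}$ is irreducible and birational to
$\Q_{m,L}$.
\end{prop}

\begin{proof}
By the two lemmas, the $\al$-stable points form a dense open set
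$\Omega\subset\Q_{m,L}$. By (A) there is an injective morphism
$f:\Omega\to\M_{\al,L}$. Join an arbitrary $\al$-semistable $E_*$ to a point of
$\Omega$ in an irreducible family, and discard the members that are not
$\al$-semistable. The members belonging to $\Omega$ are dense in the base, so
$[E_*]$ lies in the closure of $f(\Omega)$. Hence $f(\Omega)$ is dense, and (C)
applies.
\end{proof}

\section{Shifting and the Cremona transformation}

Fix $p\in D$ and put $\kappa=\kappa_p$. We begin with the shifting operation of
\cite[\S 5]{BY}.

\begin{prop}\label{prop:shift}
Let $m(p)=(m_1,\dots,m_\kappa)$. Define $m'$ by
$m'(p)=(m_2,\dots,m_\kappa,m_1)$ and $m'(q)=m(q)$ for $q\neq p$, and put
$L'=L(-m_1p)$. Then $\Q_{m,L}\sim\Q_{m',L'}$.
\end{prop}

\begin{proof}
Setting $E^i=\ker(E\to E_p/F_i(p))$ identifies the flag at $p$ with a chain of
locally free sheaves
\[
E=E^1\supset E^2\supset\dots\supset E^\kappa\supset E^1(-p).
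\]
Replace this chain by
\[
E^2\supset\dots\supset E^\kappa\supset E^1(-p)\supset E^2(-p),
\]
and keep the flags at the other points. This is a bijection from
quasi-parabolic bundles of type $(m,L)$ to those of type $(m',L')$. It and its
inverse work in families, because the kernel of a surjection from a bundle on
$S\times X$ to a bundle on $S\times\{p\}$ is locally free and commutes with
base change. Stability of $E^2$ is thus an open condition, and it is satisfied
by the preimage of any point of $\Q_{m',L'}$. By Lemma \ref{lem:open}, $E^1$
and $E^2$ can be stable simultaneously. The loci where this happens are
isomorphic nonempty open subsets of $\Q_{m,L}$ and $\Q_{m',L'}$.
\end{proof}

Now let $\theta$ be an endomorphism of an $r$-dimensional vector space $V$.
Call a line $\C v\subset V$ \emph{cyclic} if
$v,\theta v,\dots,\theta^{r-1}v$ is a basis of $V$. Call a hyperplane
$\ker\phi$ \emph{cyclic} if $\phi,\phi\theta,\dots,\phi\theta^{r-1}$ is a basis
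of $V^\vee$. Both conditions are open. If $\theta$ has distinct eigenvalues,
the Vandermonde determinant shows that cyclic lines and hyperplanes exist.

\begin{lem}\label{lem:cremona}
The formulas
\[
H=\ell+\theta\ell+\dots+\theta^{r-2}\ell,\qquad
\ell=\{v\in V\mid v,\theta v,\dots,\theta^{r-2}v\in H\}
\]
define inverse bijections between cyclic lines $\ell$ and cyclic hyperplanes
$H$.
\end{lem}

\begin{proof}
Consider the relation
\begin{equation}\label{eqn:hankel}
\phi(v)=\phi(\theta v)=\dots=\phi(\theta^{r-2}v)=0,\qquad
\phi(\theta^{r-1}v)\neq0.
\end{equation}
If $\C v$ is cyclic, then (\ref{eqn:hankel}) has a solution $\phi$, unique up
to scale, and $\ker\phi$ is given by the first formula. If $\ker\phi$ is
cyclic, it has a solution $v$, unique up to scale, and $\C v$ is given by the
second. Finally, (\ref{eqn:hankel}) makes the matrix
$\bigl((\phi\theta^i)(\theta^jv)\bigr)_{0\leq i,j<r}$ anti-triangular with
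nonzero antidiagonal. This matrix is then invertible, so both $\C v$ and
$\ker\phi$ are cyclic.
\end{proof}

\noindent\emph{Remark.} If $\theta$ is diagonal with distinct eigenvalues
$\lambda_i$, a solution of (\ref{eqn:hankel}) is
$\phi_i=v_i^{-1}\prod_{j\neq i}(\lambda_i-\lambda_j)^{-1}$. Up to a scaling of
the coordinates, this is the standard Cremona transformation.

\medskip
Write $\cP_L$ and $\cP^\vee_L$ for the varieties $\Q_{m,L}$ with the single
parabolic point $p$ and with $m(p)=(r-1,1)$ and $m(p)=(1,r-1)$, respectively.
Their points are the pairs $(E,\ell)$ and $(E,H)$, where $[E]\in\N_L$, $\ell$
is a line in $E_p$, and $H$ is a hyperplane in $E_p$.

\begin{prop}\label{prop:cremona}
\textup{(i)} $\cP_L\sim\cP^\vee_L$.

\textup{(ii)} If $m_\kappa(p)=1$, then $\Q_{m,L}\sim\cP_L\times\mathbb P^n$ for
some $n\geq0$.
\end{prop}

\begin{proof}
A vector bundle has a Zariski-local section through any given vector. So over
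some dense open set $U\subset\N_L$ there is a section $\theta$ of $\cH_{p,p}$
with distinct eigenvalues at every point, and for each $q\in D\setminus\{p\}$
an everywhere invertible section $\sigma_q$ of $\cH_{p,q}$. The lines and
hyperplanes that are cyclic for $\theta$ form dense open subsets of $\cP_L$ and
$\cP^\vee_L$. The formulas of Lemma \ref{lem:cremona} are images and kernels of
maps of constant rank, so they work in families and give an isomorphism between
these subsets. This proves (i).

In (ii), $\ell=F_\kappa(p)$ is a line, and forgetting the other subspaces gives
a morphism $\Q_{m,L}\to\cP_L$. Where $\ell=\C v$ is cyclic, the vectors
$\theta^jv$ with $0\leq j<r$ form a basis of $E_p$ whose first vector spans
$\ell$, and the $\sigma_q\theta^jv$ form a basis of $E_q$. Express all the flags
in these bases. The resulting flags in $\C^r$ do not change when $v$ is
rescaled, and they are arbitrary except that the flag at $p$ ends in the first
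coordinate axis. Hence $\Q_{m,L}\to\cP_L$ is a trivial bundle over the cyclic
locus. Its fiber is a product of flag varieties, which is rational.
\end{proof}

\begin{cor}\label{cor:degree}
The birational type of $\cP^\vee_L$ is the same for all line bundles $L$, of
all degrees.
\end{cor}

\begin{proof}
Propositions \ref{prop:shift} and \ref{prop:cremona}(i) give
$\cP^\vee_L\sim\cP_{L(-p)}\sim\cP^\vee_{L(-p)}$, so we can pass from any degree
to any other. Determinants of equal degree give isomorphic varieties, by a
twist of degree zero.
\end{proof}

\section{Rationality of the moduli spaces}

We first treat the case of a single hyperplane.

\begin{thm}\label{thm:hyper}
The variety $\cP^\vee_L$ is rational for every $L$.
\end{thm}

\begin{proof}
Choose general effective divisors $Z_1,\dots,Z_r$ of degree $g$. They are
pairwise disjoint, they avoid $p$, and each $H^0(\cO_X(Z_i))$ is spanned by one
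section $s_i$, with divisor $Z_i$. By Corollary \ref{cor:degree} we may assume
that $L=\cO_X(Z_1+\dots+Z_r)$. Then $\deg L=rg>2g-2$, so
\[
\dim|L|=(r-1)g,\qquad h^1(L^{-1})=rg+g-1.
\]
For $0\neq s\in H^0(L)$, the map $s:L^{-1}\to\cO_X$ has torsion cokernel, so it
is onto on $H^1$. The spaces
\[
K_s=\ker\bigl(s:H^1(L^{-1})\to H^1(\cO_X)\bigr)
\]
therefore form a vector bundle of rank $rg-1$ over $|L|$. Its Grassmann bundle
\[
\cG=\{([s],W)\mid [s]\in|L|,\ W\subset K_s,\ \dim W=r-1\}
\]
is rational, and
\[
\dim\cG=(r-1)g+(r-1)(rg-r)=(r^2-1)(g-1)+r-1=\dim\cP^\vee_L.
\]
By (C), it suffices to find an injective morphism from a dense open subset of
$\cP^\vee_L$ to $\cG$.

Let $E$ have rank $r$ and determinant $L$, and let $H\subset E_p$ be a
hyperplane. We first require that
\begin{enumerate}
\item[(a)] $H^0(E(-p))=0$.
\end{enumerate}
Since $\chi(E(-p))=0$, evaluation $H^0(E)\to E_p$ is then an isomorphism, and
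we may regard $H$ as a space of sections. We also require that
\begin{enumerate}
\item[(b)] no nonzero section in $H$ has a zero.
\end{enumerate}
Condition (a) is open by semicontinuity. Where it holds, the isomorphism
$H^0(E)\cong E_p$ holds in families by base change, and (b) is then open
because $X$ is proper. Both conditions are satisfied by
\[
E=\bigoplus_{i=1}^r\cO_X(Z_i),\qquad
H=\{(c_1s_1,\dots,c_rs_r)\mid c_1+\dots+c_r=0\}.
\]
Indeed, no $s_i$ vanishes at $p$, and a nonzero section in $H$ has at least two
nonzero components, whose zero sets are disjoint. By Lemma \ref{lem:open}, (a)
and (b) hold on a dense open set $\Omega\subset\cP^\vee_L$.

For $(E,H)\in\Omega$, condition (b) gives an exact sequence of bundles
\begin{equation}\label{eqn:ext}
0\longrightarrow H\otimes\cO_X\longrightarrow E\longrightarrow L
\longrightarrow0,
\end{equation}
whose class we view as a linear map $\xi:H^\vee\to H^1(L^{-1})$. If
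$\xi(\phi)=0$, then $\phi:H\otimes\cO_X\to\cO_X$ extends to a map $E\to\cO_X$.
This map is zero, because $E$ is stable of positive degree. So $\xi$ is
injective, and its image $W$ has dimension $r-1$. The image of $H^0(E)$ in
$H^0(L)$ is a line $\C s\cong H^0(E)/H$. Since $s$ lifts to $E$, its coboundary
$s\cdot\xi\in H\otimes H^1(\cO_X)$ vanishes, which means that $W\subset K_s$.

The pair $([s],W)$ does not depend on how the quotient in (\ref{eqn:ext}) is
identified with $L$. In a family, this identification can be made locally on
the base, and $s$ and $\xi$ then vary regularly. We obtain a morphism
\[
\Omega\longrightarrow\cG,\qquad(E,H)\longmapsto([s],W).
\]
To see that it is injective, choose a basis $w_1,\dots,w_{r-1}$ of $W$. Through
$\xi$, this basis identifies $H$ with $\C^{r-1}$, and it identifies
(\ref{eqn:ext}) with the extension of $L$ by $\cO_X^{\oplus(r-1)}$ of class
$(w_1,\dots,w_{r-1})$. So $W$ determines $E$ together with the subbundle
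$H\otimes\cO_X$, whose fiber at $p$ is $H$.
\end{proof}

\begin{cor}[{\cite[Corollary 6.4]{BY}}]
If $(r,d)=1$, then $\N_L\times\mathbb P^{r-1}$ is rational.
\end{cor}

\begin{proof}
In this case there is a universal bundle on $\N_L\times X$
\cite[Chapter 5]{N2}, so $\cP^\vee_L\to\N_L$ is locally trivial in the Zariski
topology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $m_i(p)=1$. Shifting $i$ times at $p$ produces a type $(m',L')$
whose last multiplicity at $p$ is one. By Propositions \ref{prop:weights},
\ref{prop:shift} and \ref{prop:cremona},
\[
\M_{\al,L}\ \sim\ \Q_{m,L}\ \sim\ \Q_{m',L'}\ \sim\
\cP_{L'}\times\mathbb P^n\ \sim\ \cP^\vee_{L'}\times\mathbb P^n.
\]
The last variety is rational by Theorem \ref{thm:hyper}.
\end{proof}

\noindent\emph{Remark.} The multiplicity one supplies the vector from which the
bases in Proposition \ref{prop:cremona} are built, and it allows the degree to
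move in steps of one. The argument does not recover the theorems of
\cite{KS,H1} in cases where no multiplicity equals one.

\end{document}
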